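\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Db}{\overline D}
\newcommand{\Fb}{\overline F}
\newcommand{\ub}{\overline u}
\newcommand{\wt}{\widetilde}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\epsilon}
\newcommand{\row}{\operatorname{row}}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}

\begin{center}
{\LARGE\bf The local discrete symmetries of the $N=2$\\[0.3cm]
supersymmetric matrix GNLS hierarchies}\\[0.6cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
All invertible discrete symmetries of the $N=2$ supersymmetric $(k|n,m)$ matrix GNLS hierarchy that are rational in the superfields and their derivatives are found. A nonlinear one exists if and only if $n=m$. In that case an explicit Darboux--B\"acklund mapping is constructed. It preserves every flow and, together with the linear transformations, generates the whole group. Its iterations are obtained in closed form, and its bosonic limit and the corresponding chain with fixed ends are discussed.
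\end{abstract}

\sect{1. Introduction.}
This Letter determines the local invertible mappings that preserve the $N=2$ supersymmetric $(n,m)$ Generalized Nonlinear Schr\"odinger (GNLS) hierarchy \cite{bks} and its $(k|n,m)$ matrix extension \cite{bks2}. Sorin \cite{s} constructed $n+m$ discrete symmetries in the scalar case $k=1$, and they were carried over to matrices in \cite{bks2}. Those mappings are implicit: one has to integrate differential equations to find the new superfields. Even the simplest of them, the f-Toda chain, is not algebraically solvable \cite{ls}. The Toda mapping of the bosonic NLS equation, by contrast, is an explicit invertible substitution. We show exactly when the supersymmetric hierarchies have substitutions of this kind, and we find all of them.

An explicit mapping is known for the $N=4$ Toda chain hierarchy \cite{dgs}. That hierarchy is related to the $N=4$ KdV and $(1,1)$-GNLS hierarchies \cite{ds}, whose discrete symmetries were studied further in \cite{g}. We therefore claim no priority for the existence of a mapping at $k=n=m=1$. To our knowledge the other mappings below, and the classification for every $(k|n,m)$, are new.

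We first recall the hierarchy \cite{bks2}, with the superfields rescaled by $\sqrt2$. Let $F$ and $\Fb$ be even supermatrices of sizes $k\times(n|m)$ and $(n|m)\times k$, where $k\ge1$ and $n+m\ge1$. They satisfy
\[
DF=\Db\,\Fb=0,\qquad D^2=\Db^2=0,\qquad \{D,\Db\}=-\partial .
\]
The Lax operator is\footnote{Operators in square brackets act only inside the brackets. A prime denotes $\partial=\partial/\partial z$. Matrix units obey the usual sign rule, so the Leibniz rule holds for supermatrices with their total parity.}
\begin{equation}\label{L}
L=\partial-FE,\qquad E=\Fb+\Db\partial^{-1}[D\Fb].
\end{equation}
The operator $E$ obeys
\begin{equation}\label{E}
[D,E]=0,\qquad \Db E=\Fb\,\Db,\qquad \partial E=\Fb\partial-[D\Fb]\Db .
\end{equation}
The first two relations imply the third, so they determine $E$. The flows are local and satisfy
\begin{equation}\label{flows}
\partial_{t_l}L=[A_l,L],\qquad \partial_{t_l}F=[A_lF],\qquad A_l=(L^l)_{\ge1}.
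\end{equation}
We give $\partial$ order $1$ and $D,\Db$ order $\frac12$. Then $(P)_{\ge1}$ denotes the part of an operator $P$ of positive order, and $(P)_0$ is its constant term. With $t=t_2$ and $J=F\Fb$, the second flow is
\begin{equation}\label{gnls}
F_t=F''+2D(J\,\Db F),\qquad \Fb_t=-\Fb''+2\Db([D\Fb]J).
\end{equation}
It admits a conjugation that exchanges $D$ with $\Db$, $t$ with $-t$, and, up to constant factors, $F$ with the transpose of $\Fb$. We shall also use the fact that an even operator $a+b\Db$, with $a,b$ pseudodifferential in $\partial$, commutes with $D$ exactly when
\begin{equation}\label{chir}
b=-[Da]\partial^{-1}.
\end{equation}

The entries of $F,\Db F,\Fb,D\Fb$ and their $z$-derivatives are independent variables. Let $\K$ be the algebra of functions of finitely many of them that have complex coefficients and are rational in the even variables and polynomial in the odd ones. The {\it body} of a function is obtained by setting the odd variables to zero. Bodies form a differential field $\K_0$, and a square matrix over $\K$ is invertible exactly when its body is.

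A {\it local symmetry} is a parity-preserving $\mathbb C$-algebra automorphism $\sigma$ of $\K$ that commutes with $D$, $\Db$ and $\partial_t$. In other words, it is a substitution $(F,\Fb)\to(\wt F,\wt\Fb)$ that preserves (\ref{gnls}) and has an inverse of the same kind. We do not bound its order, and we assume no relation to the Lax operator or the higher flows. The obvious local symmetries form the linear group $G$:
\begin{equation}\label{G}
\wt F=hFC,\qquad \wt\Fb=C^{-1}\Fb h^{-1},\qquad h\in GL(k),\quad C\in GL(n)\times GL(m).
\end{equation}

\medskip\noindent{\bf Theorem.} {\it
If $n\ne m$, the group of local symmetries is $G$. If $n=m$, it is $G\times\mathbb Z$, and $\mathbb Z$ is generated by the mapping {\rm(\ref{S})} below with $r=n/\gcd(k,n)$ and $s=k/\gcd(k,n)$. Every local symmetry preserves all the flows {\rm(\ref{flows})}.}

\sect{2. Discrete symmetries of the $(k|n,n)$ hierarchies.}
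Let $n=m$, and fix any positive integers $r,s$ with $kr=ns$. We build a Darboux operator from the superfields that enter the Lax operator, as is usual for constrained KP hierarchies (see \cite{anp,np} for the supersymmetric case). With several components, a single step of that kind is nonlocal. We avoid the integrations by treating all the columns of $F$ at once.

\step{The Darboux operator.}
Let $P$ be a differential operator in $\partial,\Db$ with $k$ columns. The operator product $PF$ equals $[PF]+Q_1\partial+Q_2\Db$ with differential $Q_1,Q_2$. By (\ref{E}),
\begin{equation}\label{sharp}
P^\sharp=PL+[PF]E
\end{equation}
is therefore differential and has no constant term. Define
\[
\eps_0(P)=[PF],\qquad \eps_{j+1}(P)=\eps_j(P^\sharp).
\]
These expressions are local and are linear over $\K$ in the coefficients of $P$.

Let $I_j$ be the set of differential operators with $\eps_0=\dots=\eps_{j-1}=0$. For $P\in I_j$ the operators $PL,\dots,PL^j$ are differential without constant term, and $\eps_j(P)=[(PL^j)F]$. Put $\nabla P=\partial_{t_l}P+PA_l$, so that $\nabla(PL)=(\nabla P)L$ by (\ref{flows}). Let $Q$ be any differential operator. Induction on $j$ shows that for $P\in I_j$ the operators $QP$, $[D,P\}$ and $\nabla P$ lie in $I_j$, and that
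\begin{equation}\label{eps}
\eps_j(QP)=[Q\eps_j(P)],\quad \eps_j([D,P\})=D\eps_j(P),\quad
\eps_j(\nabla P)=\partial_{t_l}\eps_j(P).
\end{equation}

We need two interpolation properties.
\begin{itemize}
\item[(i)] There is a unique differential operator of order $\le r$ with prescribed constant term and prescribed $\eps_0,\dots,\eps_{s-1}$.
\item[(ii)] There is a unique differential operator of order $<r$ with prescribed $\eps_0,\dots,\eps_{s-1}$.
\end{itemize}
For each row of the operator, either problem is a linear system with $(kr|kr)$ unknowns, $(ns|ns)$ equations and polynomial coefficients. It suffices to show that the body of its matrix is invertible at one point. At $\Fb=0$ we have $\eps_j(P)=[PF^{(j)}]$. The body then splits into two block Hankel matrices $(x_{i+j})_{0\le i<r,\,0\le j<s}$ with independent $k\times n$ blocks $x_i$. Choose
\[
(x_i)_{Aa}=\sum_{\mu=1}^{kr}\lambda_\mu^{\,i+r(A-1)+s(a-1)}
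\]
with distinct $\lambda_\mu$. Each Hankel matrix becomes a product of two Vandermonde matrices, which proves (i) and (ii).

Now define even operators $T$ and $Y$ of order $\le r$, of sizes $k\times k$ and $(n|n)\times k$, by
\begin{equation}\label{TY}
(T)_0=1,\quad \eps_j(T)=0;\qquad (Y)_0=0,\quad \eps_j(Y)=-\delta_{j,s-1}
\qquad(0\le j<s).
\end{equation}
Let $h$ and $y$ be their coefficients at $\partial^r$. By (ii), $I_s$ contains an operator $T_*=\partial^r+\dots$, and $T=hT_*$. Hence $h\,(T_*)_0=1$ and $h$ is invertible. Our mapping is
\begin{equation}\label{S}
S_{r,s}:\qquad \wt F=\eps_s(T)=[(TL^s)F],\qquad \wt\Fb=yh^{-1}.
\end{equation}
It requires only differentiation and the solution of the linear algebraic system (\ref{TY}).

\step{Action on the Lax operator.}
Division with remainder and (ii) show that every element of $I_s$ has the form $QT$ with $Q$ differential. For $i,j<s$, the array $\eps_i(YL^j)=\eps_{i+j}(Y)$ is zero above the antidiagonal and equals $-1$ on it. Hence every differential operator can be written as
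\begin{equation}\label{div}
P=QT+\sum_{j<s}c_jYL^j ,
\end{equation}
where the $c_j$ are matrices over $\K$.

By (\ref{eps}), $[D,T]$ and $[D,Y]$ lie in $I_s$. They have order $\le r$ and no constant term, so they vanish by (i). Then (\ref{eps}) gives $D\wt F=0$.

The operator $\Db Y$ also lies in $I_s$. It has order $\le r+\frac12$ and no constant term, so it equals $q\Db T$ for a matrix $q$. The leading coefficients give $q=yh^{-1}$, that is,
\begin{equation}\label{DY}
\Db Y=\wt\Fb\,\Db T .
\end{equation}
Multiplying on the left by $\Db$ shows that $\wt\Fb$ is antichiral.

Finally, $TL-\partial T+\wt FY$ has order $\le r$ and no constant term. It lies in $I_s$, because $\eps_j(TL)=\delta_{j,s-1}\wt F$ for $j<s$. Hence
\begin{equation}\label{TL}
TL=\partial T-\wt FY .
\end{equation}
By (\ref{E}) and (\ref{DY}), $YT^{-1}$ is the operator $\wt E$ built from $\wt\Fb$. Thus (\ref{TL}) is the Darboux--B\"acklund relation
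\begin{equation}\label{DB}
TLT^{-1}=\partial-\wt F\wt E=\wt L .
\end{equation}

\step{The inverse is local.}
Let $\wt\K\subset\K$ be generated by $\wt F,\wt\Fb$ and their derivatives, with the elements of nonzero body inverted. We show that $\wt\K=\K$.

For $P=a+b\Db$ put $\row(P)=(a,b)$. Let $\widehat T$ be the matrix with rows $\row(T)$ and $\row(\Db T)$, so that $\row(PT)=\row(P)\widehat T$. It has order $r$ in $\partial$, and its leading coefficient is triangular with $h$ on the diagonal. Its first block column is $e+v\partial$, where $e=(1,0)^T$ and $v=\sum_{0\le i<r}\partial^iv_i$. For $j<s$ the operator $\wt E\wt L^jT=YL^j$ is differential without constant term. Therefore
\begin{equation}\label{inv}
\row(\wt E\wt L^j)\,(e\partial^{-1}+v)\quad\mbox{is differential for }0\le j<s .
\end{equation}
When all coefficients are written to the right of the powers of $\partial$, this is a linear algebraic system for the $v_i$ with coefficients in $\wt\K$.

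We claim that the body of this system has full column rank. Pass to bodies and let $w=\sum_{0\le i<r}\partial^iw_i$ solve the homogeneous system. The column $x=\widehat T^{-1}w$ has negative order, while $\widehat Tx$ and $\row(YL^j)x$, $j<s$, are differential. Applying (\ref{div}) to $P=1$ and $P=\Db$ shows that $x$ is differential. So $x=0$ and $w=0$, as claimed.

It follows that the $v_i$ have entries in $\wt\K$. By (\ref{chir}) so do all coefficients of $T$, and hence those of $L=T^{-1}\wt LT$ and $Y=\wt ET$. By (\ref{sharp}), $E$ is the part of $YL^s$ of order $\le0$, and $\Fb=(E)_0$. The equation $FE=\partial-L$ then determines $F$, because the coefficients $\pm\Fb^{(j)},\pm D\Fb^{(j)}$ of $E$ together have full rank in the body. Thus $\wt\K=\K$.

By the chain rule, the Fr\'echet derivative of the substitution for $(F,\Db F,\Fb,D\Fb)$ has a left inverse. Its body is a square matrix over the skew field $\K_0((\partial^{-1}))$, so it is invertible. Consequently the bodies of the new even variables are algebraically independent, and the linear parts of the new odd variables are linearly independent. The substitution therefore defines an injective endomorphism of $\K$ with image $\wt\K=\K$. So $S_{r,s}$ is an automorphism.

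\step{The flows.}
By (\ref{eps}), $\nabla T\in I_s$, so $\nabla T=QT$ with $Q$ differential. Acting on $1$ gives $(Q)_0=0$. Moreover,
\[
Q=(\partial_{t_l}T)T^{-1}+TA_lT^{-1}
\]
differs from $\wt L^l$ by an operator of order $\le0$. Hence $Q=(\wt L^l)_{\ge1}=\wt A_l$. From (\ref{DB}) and (\ref{eps}) we obtain
\[
\partial_{t_l}\wt L=[\wt A_l,\wt L],\qquad \partial_{t_l}\wt F=[\wt A_l\wt F].
\]
The derivation $\delta=\partial_{t_l}-S_{r,s}\partial_{t_l}S_{r,s}^{-1}$ thus annihilates $\wt F$ and $\wt L$, so $\wt F\partial^{-1}\delta\wt\Fb=0$. This gives $\wt F^{(j)}\delta\wt\Fb=0$ for all $j$, and applying $\Db$ gives $[\Db\wt F^{(j)}]\delta\wt\Fb=0$. These equations have full rank, so $\delta\wt\Fb=0$. Hence $S_{r,s}$ commutes with every flow. It also commutes with $G$, since (\ref{TY}) is covariant under (\ref{G}).

\step{Iterations.}
Let $\wt I_j$ and $\wt\eps_j$ be built from the new superfields. Induction on $j$, using (\ref{DB}), shows that for $P\in\wt I_j$
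\[
PT\in I_{s+j},\qquad \eps_{s+j}(PT)=[(P\wt L^j)(TL^s)F]=\wt\eps_j(P).
\]
Take the operators (\ref{TY}) for a pair $(r_1,s_1)$ and the new superfields, and multiply them by $T$ on the right. The products satisfy (\ref{TY}) for the pair $(r+r_1,s+s_1)$ and the old superfields. Hence $S_{r,s}S_{r_1,s_1}=S_{r+r_1,s+s_1}$.

From now on $r$ and $s$ are coprime and $S=S_{r,s}$. Each iteration is then given by a single linear system:
\begin{equation}\label{iter}
S^M=S_{Mr,Ms},\qquad M\ge1 .
\end{equation}

\step{The scalar hierarchy.}
For $k=1$, the case of \cite{s}, we have $r=n$ and $s=1$. Here $T$ is the operator of order $n$ with $[T1]=1$ and $[TF]=0$. Property (i) gives $T=1+FY$, so $1-F\wt E=T^{-1}$ has order $-n$. Expanding its $\Db$-free part and then applying $\Db$, we bring the mapping to the form
\begin{equation}\label{scalar}
\wt F=[(TL)F],\qquad F^{(j)}\wt\Fb=\delta_{j0},\qquad [\Db F^{(j)}]\,\wt\Fb=0
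\qquad(0\le j<n).
\end{equation}
For $n=1$, write $F=(B,\Phi)$ and $J=B\overline B+\Phi\overline\Phi$ with $\Phi$ fermionic. Then $T=1+h\partial-[Dh]\Db$, and
\begin{equation}\label{ex}
\begin{gathered}
h=-\frac{\Db(B\Phi)}{B'\,\Db\Phi-\Phi'\,\Db B},\qquad
\wt F=D\big((h'+hJ)\Db F\big),\\
\wt{\overline B}=\frac{\Db\Phi}{\Db(B\Phi)},\qquad
\wt{\overline\Phi}=-\frac{\Db B}{\Db(B\Phi)} .
\end{gathered}
\end{equation}

\sect{3. Completeness of the mappings.}
Now let $k,n,m$ be arbitrary. Let $\sigma$ be any local symmetry, and denote its action by a tilde. We attach an integer to $\sigma$ by formally diagonalizing the linearized equations, a technique from the symmetry approach to integrability \cite{msy}.

Two elementary facts will be used repeatedly.
\begin{itemize}
\item[(a)] Suppose that $x'$ is polynomial in the entries of $x$, with coefficients free of $z$-derivatives. Then $x$ is constant. Otherwise $x'$ would contain a variable with more $z$-derivatives than any variable on the other side.
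\item[(b)] A solution over $\K$ of a linear system $x'=Mx$ vanishes if its body does. Otherwise its part of lowest degree in the odd variables would solve a system with coefficients in $\K_0$. The highest derivative of an odd variable then gives a contradiction, as in (a).
\end{itemize}

\step{Diagonalization.}
Let $u=\delta F$ and $\ub=\delta\Fb$. We consider $2\times2$ block operators that map such chiral--antichiral pairs to pairs of the same type. Entries acting on $u$ are written in $\partial,\Db$, and entries acting on $\ub$ in $\partial,D$. Each block operator also has a {\it component form}, namely the matrix operator in $\partial$ by which it acts on $(u,\Db u,\ub,D\ub)$.

The linearization $K$ of (\ref{gnls}) has off-diagonal blocks of order $\frac12$, and $K_{22}+\partial^2$ has order $1$. Its first block is
\begin{equation}\label{K}
K_{11}u=u''-2Ju'+2[DJ]\Db u+2u\rho,\qquad \rho=[D\Fb][\Db F]-\Fb F' .
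\end{equation}
There is a unique $U=\left(\begin{smallmatrix}1&\alpha\\ \beta&1\end{smallmatrix}\right)$, with $\alpha,\beta$ of order $\le-\frac32$, such that
\[
KU-U_t=U\operatorname{diag}(K_+,K_-).
\]
Indeed, the first column of this equation says that $K_+=K_{11}+K_{12}\beta$ and
\[
2\beta\partial^2=K_{21}-\beta_t+(K_{22}\beta+\beta\partial^2)
-\beta(K_{11}-\partial^2)-\beta K_{12}\beta .
\]
This determines $\beta$ order by order, and the second column is treated in the same way. Note that $K_+-K_{11}$ has order $\le-1$.

The Fr\'echet derivative $\sigma_*$ is a differential operator with a differential inverse. It satisfies $(\sigma_*)_t=\wt K\sigma_*-\sigma_*K$. An off-diagonal block $Z$ of $\wt U^{-1}\sigma_*U$ therefore obeys $Z_t=\wt K_\pm Z-ZK_\mp$. The top-order part of $\pm2Z\partial^2$ cannot cancel, so $Z=0$. Thus
\begin{equation}\label{X}
\sigma_*=\wt U\operatorname{diag}(X_+,X_-)\,U^{-1},\qquad
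(X_\pm)_t=\wt K_\pm X_\pm-X_\pm K_\pm,\qquad X_\pm\ne0 .
\end{equation}

\step{The leading coefficient.}
By (\ref{chir}), $X_+$ is determined by its $\Db$-free part $x_0\partial^p+x_1\partial^{p-1}+\dots$, where $p\in\mathbb Z$ and $x_0\ne0$. The $x_i$ are linear maps on matrices $u$. Let $J$ act on $u$ from the left and $\rho$ from the right. The coefficients of $\partial^{p+1}$ and $\partial^p$ in (\ref{X}) give
\begin{gather}
x_0'=\wt Jx_0-x_0J, \label{x0}\\
\begin{split}
x_1'-\wt Jx_1+x_1J+\wt\rho x_0-x_0\rho={}&\tfrac12(\partial_tx_0-x_0'')+\wt Jx_0'-px_0J'\\
&-[D\wt J][\Db x_0]+[Dx_0][\Db J].
\end{split}\label{x1}
\end{gather}
We claim that
\begin{equation}\label{lead}
x_0u=huC,\qquad h\in GL_k(\K),\quad C\in GL(n)\times GL(m).
\end{equation}

Equation (\ref{x0}) does not involve the column indices of $u$. It consists of copies of the $k\times k$ equation
\begin{equation}\label{h}
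h'=\wt Jh-hJ .
\end{equation}
Let $h$ be a nonzero solution. By (b) its body $h_0$ is nonzero. We show that $h_0$ is invertible.

If $n\ge1$, the kernel of $h_0$ is invariant under $\partial-J_0$, where $J_0$ is the body of $J$. Write this kernel as a graph over some of the coordinates. The invariance becomes a matrix Riccati equation, so by (a) the kernel is a constant subspace. It is invariant under all values of $J_0$, and these span the full matrix algebra. Hence it is zero.

If $n=0$, the bodies of $J$ and $\wt J$ vanish, so $h_0$ is constant. Let $h_2$ be the part of $h$ quadratic in the odd variables. For a constant vector $v$ with $h_0v=0$, equation (\ref{h}) gives $(h_2v)'=-h_0Jv$. By (a), $h_0Jv=0$. The entries of $J$ are linearly independent, so $v=0$.

For two nonzero solutions $h,\hat h$ of (\ref{h}), the matrix $x=h^{-1}\hat h$ obeys $x'=[J,x]$. By (a) it is constant, so it commutes with $J$ and is scalar. Therefore $x_0u=huC$, with $h$ invertible and $C$ a nonzero constant even matrix.

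It remains to show that $C$ is invertible. The right-hand side of (\ref{x1}) has the form $u\mapsto MuC$. Multiply (\ref{x1}) by $h^{-1}$, use (\ref{h}), and take the trace over $\mathbb C^k$. The commutator $[J,h^{-1}x_1]$ drops out, leaving
\[
C\wt\rho-\rho C=wC+V'
\]
for a scalar $w$ and a matrix $V$ over $\K$. If $vC=0$ for a constant row $v\ne0$, then $v\rho C$ is a total $z$-derivative. This is impossible, because by (\ref{K}) its variational derivative with respect to the variables $D\Fb$ is nonzero. This proves (\ref{lead}).

The conjugate argument applies to $X_-$. There (\ref{h}) is replaced by $\overline h'=J\overline h-\overline h\wt J$, which is solved by $h^{-1}$. So $X_-$ has an integer order $\overline p$ and leading coefficient $\ub\mapsto\overline C\ub h^{-1}$, with $\overline C$ constant and invertible.

The chain rule gives $X_+^{\sigma\tau}=\sigma(X_+^\tau)X_+^\sigma$. Since the leading coefficients are invertible, $p$ is a homomorphism from the group of local symmetries to $\mathbb Z$. Likewise $C$ is multiplicative up to a scalar factor.

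\step{The kernel of $p$.}
We use the degree $\deg$ of the Dieudonn\'e determinant of invertible matrices over $\K_0((\partial^{-1}))$; see \cite[Section 4]{cdk}. It is additive under products and over diagonal blocks, and it is nonnegative on differential operators. For an $\ell\times\ell$ operator of order $q$ with invertible leading coefficient, it equals $\ell q$. In particular, it vanishes on a differential operator that has a differential inverse.

Apply this to the body of the component form of (\ref{X}). There $U$ and $\wt U$ are $1+O(\partial^{-1})$, and $X_\pm$ have invertible triangular leading coefficients. We get $2k(n+m)(p+\overline p)=0$, so
\begin{equation}\label{pp}
\overline p=-p .
\end{equation}

Suppose $p=0$. The terms of negative order in (\ref{X}) must cancel, because $\sigma_*$ is differential. Hence $\delta\wt F=h\,\delta F\,C$ and $\delta\wt\Fb=\overline C\,\delta\Fb\,h^{-1}$. So $\wt J$ contains no derivatives, and $h$ is constant by (\ref{h}) and (a). The mapping is then affine, and (\ref{h}) reads $\wt J=hJh^{-1}$. This removes the constant shifts and gives $C\overline C=1$. Thus
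\begin{equation}\label{ker}
\ker p=G .
\end{equation}

\step{The case $n\ne m$.}
Introduce an R-charge. Give $\Db$ charge $1$, $D$ charge $-1$, and the bosonic entries of $F,\Fb$ charge $0$. Give the fermionic entries of $F$ charge $-1$, and those of $\Fb$ charge $1$. Equations (\ref{gnls}) preserve this charge, and every even variable is neutral.

Let $R$ be the automorphism of $\K$ that multiplies elements of charge $q$ by $c^q$, for some $c\in\mathbb C^*$. Then $R\sigma R^{-1}$ is a local symmetry. Its Fr\'echet derivative is obtained from $\sigma_*$ by applying $R$ to the coefficients and rescaling the components according to their charges. This operation fixes $K$, and hence $U$. It changes neither $p$ nor the body of $x_0$, since $R$ is trivial on $\K_0$ and $C$ is block diagonal. By (\ref{ker}), $\sigma^{-1}R\sigma R^{-1}$ is an element of $G$ with leading coefficient $1$. So $\sigma$ commutes with $R$.

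Since bodies are neutral, the bodies of the component forms of $\sigma_*$, $U$ and $\wt U$ are now block diagonal with respect to the charge. The block of charge $1$ contains $kn$ components of $\Db u$ and $km$ components of $\ub$. On this block $\sigma_*$ is again differential with a differential inverse. Its degree, computed from (\ref{X}) and (\ref{pp}), is
\begin{equation}\label{index}
0=knp+km\overline p=k(n-m)p .
\end{equation}
For $n\ne m$ we conclude that $p=0$, so $\sigma\in G$.

\step{The case $n=m$.}
We first compute $p(S)$. Give $F$ and $\Fb$ dimension $\frac12$. Then $\eps_j(\partial^i)$ is homogeneous of dimension $i+j+\frac12$ and equals $F^{(i+j)}$ plus terms that are at least cubic. Similarly, $\eps_j(\Db\partial^i)$ equals $\Db F^{(i+j)}$ plus such terms. The coefficients of $T$ and $Y$ therefore contain derivatives of order at most $r+s-1$, while $\wt F=hF^{(r+s)}$ plus terms of lower order. Comparison with (\ref{X}) gives
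\[
p(S)=r+s .
\]

Choose $\sigma$ so that $p(\sigma)>0$ generates the image of $p$, and write $r+s=d\,p(\sigma)$. Then $\sigma^d\in SG$. We must show that $d=1$.

For $a,c\in\mathbb C^*$, let $\eta_{a,c}$ be the automorphism of $\K$ induced by the rescaling
\[
F\to aF,\qquad \Fb\to a^{-1}c\Fb,\qquad D\to cD,\qquad \Db\to\Db,\qquad \partial\to c\partial .
\]
It commutes with $G$ and multiplies $\partial_t$ by a constant. Conjugation by it preserves the local symmetries, the number $p$, and the matrix $C$ up to a factor. So $g=\sigma^{-1}\eta_{a,c}\sigma\eta_{a,c}^{-1}$ lies in $G$ and has scalar $C$. Since $\sigma$ normalizes $G$, the element $g$ is central in $G$, and its $h$ is scalar as well. Thus $g=\eta_{b,1}$ for some $b$.

It follows that $\eta_{a,c}(\sigma F)=ab\,\sigma F$. The entries of $\sigma F$ are rational, so the character $ab$ equals $a^qc^e$ with integers $q,e$. Hence
\[
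\eta_{a,c}\,\sigma=\sigma\,\eta_{a^qc^e,\,c}.
\]
On the other hand, (\ref{TY}) and (\ref{S}) give $\eta_{a,c}(SF)=ac^sSF$. Comparing this with $\sigma^d$ yields
\[
q^d=1,\qquad e(1+q+\dots+q^{d-1})=s .
\]
As $s\ne0$, we must have $q=1$ and $s=de$. So $d$ divides both $s$ and $r+s$, and $d=1$. Every local symmetry is therefore $gS^j$ with unique $g\in G$ and $j\in\mathbb Z$. Together with Section 2, this proves the Theorem.

\sect{4. Bosonic limit and the chain with fixed ends.}
Consider the mapping (\ref{ex}). Following \cite{s}, set the odd variables to zero and put
\[
b=B,\quad \overline b=\overline B,\quad
g=\Db\Phi\;e^{-\partial^{-1}(b\overline b)},\quad
\overline g=D\overline\Phi\;e^{\partial^{-1}(b\overline b)} .
\]
Then $b,\overline b$ obey the modified NLS equation and $g,\overline g$ obey the NLS equation. Here $h=-b/b'$ and $\wt J=J+h'/h$, so we may take $e^{\partial^{-1}\wt J}=he^{\partial^{-1}J}$. The mapping splits into
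\begin{gather}
\wt b=b^2\overline b+b'-\frac{bb''}{b'},\qquad \wt{\overline b}=\frac1b,\label{b}\\
\wt g=g(\ln g)''-g^2\overline g,\qquad \wt{\overline g}=-\frac1g .\label{g}
\end{gather}
The second pair is the Toda mapping. Taken separately, (\ref{b}) and (\ref{g}) are local symmetries of the bosonic limits of the $(1,0)$ and $(0,1)$ hierarchies. By the Theorem, neither extends to a local symmetry of the corresponding supersymmetric hierarchy. The obstruction (\ref{index}) lies in the fermionic sector and cancels when the two are combined.

Now take any $k$ and $n=m$, and consider the chain $(F_i,\Fb_i)=S^i(F_0,\Fb_0)$ with the fixed ends $\Fb_0=0$ and $F_M=0$. We work where the linear systems (i) and (ii) involved are nondegenerate. At the left end $L=\partial$ and $\eps_j(P)=[PF_0^{(j)}]$. By (\ref{iter}), every site is obtained from $F_0$ by inverting one block Hankel supermatrix.

For the operators $T,Y$ of $S_{Mr,Ms}$, relation (\ref{TL}) becomes $T'=F_MY$. Since $\eps_{Ms-1}(F_MY)=-F_M$, the condition $F_M=0$ is equivalent to $T'=0$. Conversely, an operator with $z$-independent coefficients that annihilates $F_0$ annihilates every $F_0^{(j)}$. If it has order $Mr$ and constant term $1$, it equals $T$ by (i). The nondegenerate solutions of the chain are thus given by (\ref{S}) and (\ref{iter}), where $F_0$ is a chiral solution of a linear equation $[TF_0]=0$ of this form.

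\sect{5. Conclusion.}
We have found the full group of local symmetries of the $N=2$ supersymmetric $(k|n,m)$ GNLS hierarchy. For $n=m$ it is generated by the linear group (\ref{G}) and the Darboux--B\"acklund mapping (\ref{S}), (\ref{DB}), whose differential order is $(k+n)/\gcd(k,n)$. For $n\ne m$ it is the linear group. In that case no composition of the mappings of \cite{s,bks2}, and no choice of their integration constants, gives a nonlinear local symmetry.

The classification concerns rational substitutions with complex coefficients and no explicit dependence on the coordinates. It does not cover transformations with Grassmann parameters, such as the odd part of $GL(n|m)$, or nonlocal B\"acklund correspondences. It would be interesting to classify the latter and to express $S$ through the mappings of \cite{s}.

\end{document}
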